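# A short proof of the inhomogeneous Looman–Menchoff theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coffman, Pan and Zhang proved Sobolev and Hölder regularity for continuous functions that have partial derivatives off a countable set and satisfy $\bar\partial u\in L^p_{\rm loc}$ pointwise, with $p\ge2$. Their proof rests on Cohen's generalization of Green's theorem. We give a short direct proof from Baire's theorem, one truncated energy identity, and the first properties of Sobolev functions. The Looman–Menchoff theorem is not used, and follows as a special case.

## 1. The theorem, earlier work, and what is new

Write $z=x+iy$, $\bar\partial=\frac12(\partial_x+i\partial_y)$ and $\partial=\frac12(\partial_x-i\partial_y)$. The notation $R\Subset\Omega$ means that $R$ is a bounded open rectangle whose closure lies in $\Omega$.

**Theorem 1** (Coffman–Pan–Zhang [CPZ, Theorem 2.6]). *Let $\Omega\subseteq\mathbb C$ be open and let $u:\Omega\to\mathbb C$ be continuous. Suppose that the classical partial derivatives $u_x,u_y$ exist outside a countable set, and that*
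$$\tfrac12(u_x+iu_y)=P\quad\text{almost everywhere},$$
*where $P\in L^p_{\rm loc}(\Omega)$ and $2\le p<\infty$. Then $u\in W^{1,2}(R)$ for every $R\Subset\Omega$. If $p>2$, then also $u\in C^{0,1-2/p}(R)$.*

The difficulty is that $u_x$ and $u_y$ are not assumed to be integrable, and $u$ is not assumed to be differentiable. The case $P=0$ is already the Looman–Menchoff theorem; see the survey [GM].

**Earlier work.** The proof in [CPZ] quotes Cohen's theorem [C]. This says that $\int_{\partial R}v\,dz=2i\iint_R\bar\partial v$ whenever $v$ is continuous, has partial derivatives off a countable set, and has an integrable pointwise derivative $\bar\partial v$. Fesq [F] allows larger exceptional sets, and Cufí and Verdera [CV] use his result to pass from pointwise to distributional derivatives.

Cohen's argument is modeled on the standard proof of the Looman–Menchoff theorem, found in Saks [S] and Narasimhan [N]. Written out in full, this route to Theorem 1 has four parts. It is the simplest earlier route that I know.

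1. Baire's theorem gives bounds on difference quotients on a portion of the closed set where Green's formula fails locally.
2. A real-variable lemma treats a closed set $F$ in a square $Q$. It compares line integrals along the smallest rectangle containing $F$ with integrals of the partial derivatives over $F$, with error $O(|Q\setminus F|)$. It rests on a separate one-dimensional lemma.
3. A covering or differentiation argument for set functions turns this estimate into Green's formula.
4. Green's formula gives the distributional equation. Weyl's lemma and the mapping properties of the Cauchy and Beurling transforms then give regularity.

**What is new.** We apply Baire's theorem to a different set, namely the set where $u$ fails to be locally $W^{1,2}$. After subtracting a Lipschitz function, $u$ vanishes on a portion of that set. Truncation then moves the support off the set, so ordinary integration by parts applies.

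This replaces parts 2 and 3 by the few lines of Lemma 2. It also gives $W^{1,2}$ regularity directly, so Weyl's lemma and the Beurling transform are not needed. We use no covering argument or density theorem. The complete proof is in Section 3. Section 4, which is not needed for Theorem 1, shows that the same argument allows variable directions and Beltrami-type inequalities. We do not reprove the $L^1$ Green formulas of Cohen and Fesq.

**Credit.** The individual ingredients are classical.

- The sets $A_n$ below and the use of Baire's theorem come from the proof of the Looman–Menchoff theorem.
- Restricting to a portion on which the function is Lipschitz is a familiar device in the work of Menchoff [Me] and Trokhimchuk [T].
- The Jacobian identity, truncation in the style of De Giorgi and Stampacchia, and the Hölder estimate in Step 3 are standard.
- Lemma 2 is a removability statement in the spirit of Radó's theorem [R]. Compare Gong and Rosay [GR, Proposition C], who treat $\bar\partial w=Aw$ off the zero set of $w$. Neither result is used here.

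The contribution is the way these ingredients are combined, which I have not seen elsewhere.

## 2. Textbook facts

Besides Baire's theorem, mollification, and the product rule with a smooth factor, we use only the following facts. Here $U\subseteq\mathbb C$ is open and $t^+=\max(t,0)$. All integrals from now on are with respect to area.

**(F1)** If $f\in W^{1,2}_{\rm loc}(U)$ has classical partial derivatives almost everywhere, they agree almost everywhere with its weak derivatives. Indeed, the difference quotients converge to the weak derivatives in $L^2_{\rm loc}$, hence almost everywhere along a subsequence.

**(F2)** If $f\in W^{1,2}_{\rm loc}(U)$ is real, then $f^+\in W^{1,2}_{\rm loc}(U)$ and $\nabla f^+=\mathbf 1_{\{f>0\}}\nabla f$ [GT, Lemma 7.6].

**(F3)** An $L^2$ limit of a bounded sequence in $W^{1,2}(\mathbb C)$ belongs to $W^{1,2}(\mathbb C)$, by weak compactness.

**(F4)** Lipschitz functions on $\mathbb C$ belong to $W^{1,2}_{\rm loc}$. A Lipschitz function $f$ on a nonempty set $A\subseteq\mathbb C$ has a Lipschitz extension to $\mathbb C$. For real $f$ with Lipschitz constant $L$, use McShane's formula $z\mapsto\inf_{\zeta\in A}(f(\zeta)+L|z-\zeta|)$. For complex $f$, extend the real and imaginary parts separately.

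**(F5)** For $f\in C_c^\infty(\mathbb C)$, the Cauchy–Pompeiu formula holds:
$$f(z)=\frac1\pi\int\frac{\bar\partial f(\zeta)}{z-\zeta}\,dA(\zeta).$$
This is needed only for the Hölder estimate.

## 3. The proof

**Lemma 2.** *Let $w:\mathbb C\to\mathbb C$ be continuous, compactly supported, and zero outside an open set $U$. If $w\in W^{1,2}_{\rm loc}(U)$ and $\bar\partial w\in L^2(U)$, then $w\in W^{1,2}(\mathbb C)$.*

*Proof.* Write $w=a+ib$ with $a,b$ real. Every $\psi\in W^{1,2}(\mathbb C)$ with compact support in $U$ satisfies
$$\int_U(\psi_xb_y-\psi_yb_x)=0.$$
For smooth $\psi$ the integral equals $\int b\,(\psi_{yx}-\psi_{xy})=0$, and the general case follows by mollifying $\psi$.

For $\varepsilon>0$, take $\psi=(a-\varepsilon)^+$ and put $V=\{a>\varepsilon\}$. This choice is allowed by (F2), because $\{a\ge\varepsilon\}$ is a compact subset of $U$. Since $\nabla\psi=\mathbf 1_V\nabla a$, we get
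$$\int_V(a_xb_y-a_yb_x)=0.\tag{1}$$
Now integrate over $V$ the identity
$$4|\bar\partial w|^2=(a_x-b_y)^2+(a_y+b_x)^2=|\nabla a|^2+|\nabla b|^2-2(a_xb_y-a_yb_x).$$
By (1), this gives
$$\int_{\mathbb C}|\nabla(a-\varepsilon)^+|^2=\int_V|\nabla a|^2\le4\int_V|\bar\partial w|^2.\tag{2}$$
The right side is at most $4\int_U|\bar\partial w|^2$, which does not depend on $\varepsilon$. As $\varepsilon\to0$ we have $(a-\varepsilon)^+\to a^+$ in $L^2$, so $a^+\in W^{1,2}(\mathbb C)$ by (F3).

Applying this to $-w$, $-iw$ and $iw$ shows that $(-a)^+$, $b^+$ and $(-b)^+$ also belong to $W^{1,2}(\mathbb C)$. Hence so does $w$. ∎

**Proof of Theorem 1.** Fix $R\Subset\Omega$, and choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $R$. Replace $u$ by $\chi u$ and $P$ by $\chi P+u\,\bar\partial\chi$, both extended by zero. We may thus assume that $\Omega=\mathbb C$, that $u$ has compact support, and that $P\in L^2(\mathbb C)\cap L^p(\mathbb C)$.

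*Step 1: The plane is a countable union of closed sets on each of which $u$ is Lipschitz.* For $n\in\mathbb N$, let
$$A_n=\{z:\ |u(z+h)-u(z)|\le n|h|\ \text{ for all }h\in\mathbb R\cup i\mathbb R\}.$$
These sets are closed, since $u$ is continuous. Every point where both partial derivatives exist lies in some $A_n$, since $u$ is bounded. If $z=x+iy$ and $z'=x'+iy'$ lie in $A_n$, then
$$|u(z)-u(z')|\le|u(z)-u(x'+iy)|+|u(x'+iy)-u(z')|\le2n|z-z'|.$$
The countably many remaining points are covered by singletons.

*Step 2: $u\in W^{1,2}(\mathbb C)$.* Let $U$ be the open set of points having a neighborhood on which $u$ is $W^{1,2}$. By (F1), $\bar\partial u=P$ weakly on $U$.

Suppose that the closed set $E=\mathbb C\setminus U$ is nonempty. By Baire's theorem in $E$, there are a point $z_0\in E$ and an open disc $D\ni z_0$ such that $E\cap D$ lies in one of the closed sets of Step 1. By (F4), there is a Lipschitz function $g$ on $\mathbb C$ with $g=u$ on $E\cap D$. Choose $\eta\in C_c^\infty(D)$ equal to $1$ near $z_0$, and set
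$$w=\eta\,(u-g).$$
Then $w$ is continuous, compactly supported, and zero on $E$. It belongs to $W^{1,2}_{\rm loc}(U)$, and on $U$
$$\bar\partial w=\eta\,(P-\bar\partial g)+(u-g)\,\bar\partial\eta\in L^2(U).$$
Lemma 2 gives $w\in W^{1,2}(\mathbb C)$. Near $z_0$ we have $u=w+g$, so $z_0\in U$, a contradiction.

Thus $U=\mathbb C$. Since $u$ has compact support, $u\in W^{1,2}(\mathbb C)$, and $\bar\partial u=P$ weakly on $\mathbb C$.

*Step 3: The Hölder estimate.* Let $p>2$, and let $q\in(1,2)$ be its conjugate exponent. By Step 2, the standard mollifications $u_\delta\in C_c^\infty(\mathbb C)$ satisfy $\|\bar\partial u_\delta\|_p\le\|P\|_p$. For $z\ne z'$, use (F5), Hölder's inequality, and the substitution $\zeta=z'+(z-z')\xi$:
$$
\begin{aligned}
|u_\delta(z)-u_\delta(z')|
&\le\frac{\|P\|_p}{\pi}\left(\int\Big|\frac1{z-\zeta}-\frac1{z'-\zeta}\Big|^q\,dA(\zeta)\right)^{1/q}\\
&=\frac{\|P\|_p}{\pi}\,|z-z'|^{2/q-1}\left(\int\frac{dA(\xi)}{|\xi|^q\,|1-\xi|^q}\right)^{1/q}.
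\end{aligned}
$$
The last integral converges because $q<2<2q$, and $2/q-1=1-2/p$. Letting $\delta\to0$ completes the proof. ∎

**Corollary 3** (Looman–Menchoff). *If $P=0$ in Theorem 1, then $u$ is holomorphic.*

*Proof.* By Theorem 1 and (F1), $\bar\partial u=0$ weakly. So the mollifications of $u$ are holomorphic where they are defined, and they converge to $u$ locally uniformly. ∎

## 4. The same proof gives more

The coordinate directions matter only for the Lipschitz bound in Step 1, and the equation serves only to bound (2). Both hypotheses can therefore be relaxed. Conditions along two variable lines go back to Menchoff [Me].

**Theorem 4.** *Let $u:\Omega\to\mathbb C$ be continuous, and assume the following.*

1. *Through each point $z$ outside a countable set pass two distinct lines, which may depend on $z$, along which $|u(\zeta)-u(z)|=O(|\zeta-z|)$ as $\zeta\to z$.*
2. *The classical derivatives $u_x,u_y$ exist almost everywhere, and $|\bar\partial u|\le k|\partial u|+f$ almost everywhere, for a constant $0\le k<1$ and a function $f\in L^2_{\rm loc}(\Omega)$.*

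*Then $u\in W^{1,2}_{\rm loc}(\Omega)$.*

*Proof.* Put $T(v)=(|\bar\partial v|-k|\partial v|)^+$, so that $T(u)\in L^2_{\rm loc}$. For smooth $\eta\ge0$ we have
$$T(\eta v)\le\eta\,T(v)+|v||\nabla\eta|,\qquad T(v-g)\le T(v)+|\partial g|+|\bar\partial g|.\tag{3}$$
These inequalities hold for classical and for weak derivatives. Multiplying by a cutoff therefore preserves both hypotheses. So we may again assume that $\Omega=\mathbb C$, that $u$ has compact support, and that $T(u)\in L^2(\mathbb C)$.

*Lemma 2 holds with the hypothesis $T(w)\in L^2(U)$ in place of $\bar\partial w\in L^2(U)$.* Since $a_xb_y-a_yb_x=|\partial w|^2-|\bar\partial w|^2$, equation (1) says that the finite norms $\|\partial w\|_{L^2(V)}$ and $\|\bar\partial w\|_{L^2(V)}$ are equal. From $|\bar\partial w|\le k|\partial w|+T(w)$ we obtain
$$\|\bar\partial w\|_{L^2(V)}\le(1-k)^{-1}\|T(w)\|_{L^2(U)}.$$
Thus (2) is again bounded independently of $\varepsilon$. The rest of the proof is unchanged, because $T(-w)=T(\pm iw)=T(w)$.

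*The conclusion of Step 1 holds.* Let $A_n$ be the set of points $z$ lying on two lines, at an angle of at least $1/n$, such that $|u(\zeta)-u(z)|\le n|\zeta-z|$ for all $\zeta$ on these lines. Since $u$ is bounded, these sets cover all but countably many points.

Given $z,z'\in A_n$, fix one of the lines at $z$. One of the two lines at $z'$ meets it at an angle of at least $\theta=1/(2n)$, say at the point $c$. Both $|c-z|$ and $|c-z'|$ are at most $|z-z'|/\sin\theta$. Hence
$$|u(z)-u(z')|\le n|z-c|+n|c-z'|\le\frac{2n}{\sin\theta}\,|z-z'|.$$
By continuity, $u$ is Lipschitz on the closure of $A_n$.

Step 2 now applies as before, with (F1) and (3) showing that $w=\eta(u-g)$ satisfies $T(w)\in L^2(U)$. ∎
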